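# A Sharp Condition for Treating Interference as Noise in Discrete Memoryless Interference Channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** The strong interference condition is a single-letter test that determines the capacity of a two-user discrete memoryless interference channel. We give a counterpart for weak interference. Two numbers $a,b\in(0,1)$ measure the cross links against the direct links. For example, user 1 has order $a$ whenever relative entropy across its cross link is at most the Rényi divergence of order $a$ across its direct link. We prove that treating interference as noise achieves the sum capacity of every channel with $a+b\le1$, for arbitrary finite alphabets. The constant 1 is the best possible: whenever $a+b>1$, there is a binary channel of orders $(a,b)$ whose sum capacity exceeds the Han–Kobayashi sum rate. In particular, the very weak interference condition of Liu, Nair and Xia does not determine the sum capacity. For binary inputs with weak additive signals, including BPSK with quantized receivers, we obtain the exact threshold at which treating interference as noise stops being optimal.

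## I. Introduction

Exact capacity results for the discrete memoryless interference channel (DM-IC) are scarce. Kolte, Özgür and Permuter [1] review the classical ones, rederive the Han–Kobayashi region [2], [3] by multicoding, and solve several deterministic one-sided channels with state or cribbing. The Han–Kobayashi region is not tight in general [4], so it matters to know when a given strategy can be trusted.

For strong interference there is a general answer. If each cross link is more capable than the corresponding direct link, then decoding both messages is optimal [5]. At the other extreme, the natural strategy is to treat interference as noise (TIN). For Gaussian channels, TIN was shown to achieve the sum capacity in a "noisy interference" regime [6]–[8], which Tan and Jafar [9] recently enlarged.

Less is known for discrete channels. Liu, Nair and Xia [10] call interference *very weak* if each direct link is less noisy than the corresponding cross link. They show that the Han–Kobayashi sum rate then equals the TIN sum rate, and they prove a converse for part of one binary family. Further sufficient conditions come from genies and auxiliary receivers [11]–[13]. Most recently, Qu *et al.* [14] proved that TIN is sum-rate optimal near every strictly positive, full-rank, interference-free channel. For binary symmetric direct links with a small gain $\alpha$, their explicit criterion covers cross gains of order $\alpha^2$. To our knowledge, it has remained open whether very weak interference is enough, and how much weaker the cross links must be if it is not.

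We answer both questions. We grade weak interference by a pair of orders $(a,b)$ and show that the orders force TIN to be sum-rate optimal **if and only if $a+b\le1$** (Theorems 1 and 2). The converse needs no symmetry, determinism or additive structure, and no genie has to be constructed. In the binary example above, it covers cross gains up to $(1-o(1))\alpha/\sqrt2$, and the constant $1/\sqrt2$ is exact.

The plan of the converse is adapted from Tan and Jafar [9]. They pass gradually from the interference caused by a user to that user's own output. Along the way they bound one term by discarding observations and another by conditioning on the user's input. Their argument uses rotations of Gaussian observations, and at low power it gives the Gaussian version of the threshold $a+b=1$. We replace the rotations by the Csiszár sum identity applied to an auxiliary receiver, in the spirit of [12]. The ingredient that handles arbitrary channels is the variational formula for Rényi divergence.

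### Organization

Section II sets up the model. Section III proves the capacity theorem and gives two tests for its hypothesis. Section IV proves sharpness and works out a binary example. Section V treats channels with state, and Section VI lists what remains open.

## II. Model

All alphabets are finite and logarithms are natural. We write $x^n=(x_1,\dots,x_n)$ and $x_i^n=(x_i,\dots,x_n)$ for generic sequences. For a pmf $\pi$ and a channel $K$, the output pmf is $\pi K$.

### A. Interference Channel

The DM-IC has marginal transition laws $W_1(y_1|x_1,x_2)$ and $W_2(y_2|x_1,x_2)$. Sender $j$ communicates an independent uniform message to receiver $j$. The capacity region $\mathcal C$ is defined with vanishing average error probability, and $C_{\rm sum}$ is the largest value of $R_1+R_2$ in $\mathcal C$. Put

$$R_{\rm TIN}=\max_{p(x_1)p(x_2)}\big[I(X_1;Y_1)+I(X_2;Y_2)\big].$$

We use two standard facts.

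- For every $k$ and all independent $X_1^k,X_2^k$, the pair $\frac1k\big(I(X_1^k;Y_1^k),I(X_2^k;Y_2^k)\big)$ is achievable. The region $\mathcal C$ is the closure of the set of rate pairs dominated by such pairs [15, Ch. 6].
- The largest sum rate $R_{\rm HK}$ in the Han–Kobayashi region is at least $R_{\rm TIN}$. Every pair in that region satisfies
$$R_1+R_2\le I(X_1,U_2;Y_1|U_1,Q)+I(X_2,U_1;Y_2|U_2,Q)\tag{1}$$
for some $p(q)p(u_1,x_1|q)p(u_2,x_2|q)$ [3], [1, Thm. 1].

### B. Orders of Weak Interference

For a pmf $p_2$ on $\mathcal X_2$ and a letter $c\in\mathcal X_2$, define the *direct link* and the *cross link* of user 1 by

$$A^{p_2}(y|x_1)=\sum_{x_2}p_2(x_2)W_1(y|x_1,x_2),\qquad B^c(y|x_1)=W_2(y|x_1,c).$$

**Definition 1.** Let $0<a<1$. User 1 has *order $a$* if the following holds for all independent $X_1,X_2$, every $c\in\mathcal X_2$, and every $U$ jointly distributed with $(X_1,X_2)$. Let $Y_1$ be the output of $W_1$, and let $T$ be the output of $B^c$ with input $X_1$, each generated with fresh noise. Then

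$$I(U;T)\le I(U;Y_1)+\frac a{1-a}\,I(U;Y_1|X_1),\tag{2}$$

and

$$I(U;T)\le a\,I(U;Y_1)\quad\text{if $(U,X_1)$ is independent of $X_2$.}\tag{3}$$

The order of user 2 is defined symmetrically. The channel is *$(a,b)$-weak* if user 1 has order $a$ and user 2 has order $b$.

Averaging (3) over $c\sim p_2$ shows that every $(a,b)$-weak channel satisfies

$$I(U_1;Y_2|X_2)\le I(U_1;Y_1),\qquad I(U_2;Y_1|X_1)\le I(U_2;Y_2)\tag{4}$$

for all $p(u_1,x_1)p(u_2,x_2)$. This is the very weak interference condition of [10].

## III. Channels with Weak Interference

### A. Results

**Theorem 1.** *If a DM-IC is $(a,b)$-weak and $a+b\le1$, then $C_{\rm sum}=R_{\rm TIN}$. More generally, for every $\lambda\in\big[\frac a{1-b},\frac{1-a}b\big]$,*

$$\max_{(R_1,R_2)\in\mathcal C}(\lambda R_1+R_2)=\max_{p(x_1)p(x_2)}\big[\lambda I(X_1;Y_1)+I(X_2;Y_2)\big].$$

The hypothesis can be checked without auxiliary random variables. Let

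$$D_a(P\|Q)=\frac1{a-1}\log\sum_yP(y)^aQ(y)^{1-a}$$

be the Rényi divergence of order $a$.

**Proposition 1.** *User 1 has order $a$ if*

$$D(\pi B^c\,\|\,\pi'B^c)\le D_a(\pi A^{p_2}\,\|\,\pi'A^{p_2})\tag{5}$$

*for all $c$, all $p_2$, and all pmfs $\pi,\pi'$ on $\mathcal X_1$.*

For a more explicit test, define

$$\sigma_1=\inf_{p_2,\ \pi\ne\pi'}\frac{\|(\pi-\pi')A^{p_2}\|_1}{\|\pi-\pi'\|_1},\qquad 
\chi_1=\max_{c,x,x',x''}\sum_y\frac{\big(B^c(y|x)-B^c(y|x')\big)^2}{B^c(y|x'')},$$

with $0/0=0$. Define $\sigma_2$ and $\chi_2$ symmetrically.

**Corollary 1.** *If $\chi_1\le4a\sigma_1^2$, then user 1 has order $a$. Hence $C_{\rm sum}=R_{\rm TIN}$ whenever $\chi_1\le 4a\sigma_1^2$ and $\chi_2\le4b\sigma_2^2$ for some $a,b\in(0,1)$ with $a+b\le1$.*

**Remark 1.** Perturb a strictly positive, full-rank, interference-free channel by $\varepsilon$. Then $\sigma_j$ stays bounded away from zero and $\chi_j=O(\varepsilon^2)$. So Corollary 1 contains the two-user stability statement of [14].

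### B. Proof of Theorem 1

Achievability is the first fact in Section II-A with $k=1$. For the converse, let $X_1^n$ and $X_2^n$ be independent. For $j=1,2$, put

$$G_j=\sum_{i=1}^nI(Y_{ji};Y_j^{i-1}),\qquad N_j=\sum_{i=1}^nI(Y_{ji};Y_j^{i-1}|X_j^n).$$

Thus $G_j$ measures the memory in the output of receiver $j$, and $N_j$ measures the memory in the interference that it sees. Since the inputs are independent and the channel is memoryless,

$$H(Y_{ji}|X_j^n)=H(Y_{ji}|X_{ji}).\tag{6}$$

The chain rule therefore gives

$$I(X_j^n;Y_j^n)=\sum_{i=1}^nI(X_{ji};Y_{ji})-(G_j-N_j).\tag{7}$$

Memory in the interference helps a receiver, while memory in its output hurts it. The following lemma shows that user 1 cannot help receiver 2 without a cost at receiver 1.

**Lemma 1.** *If user 1 has order $a$, then*

$$G_1-N_1\ \ge\ \frac{N_2}a-\frac{N_1}{1-a}.\tag{8}$$

*Proof.* Fix $c^n\in\mathcal X_2^n$. For each $i$, let $T_i$ be the output of $B^{c_i}$ with input $X_{1i}$, generated with fresh noise. Write $Y_i=Y_{1i}$ and $V_i=T_{i+1}^n$, and put

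$$N(c^n)=\sum_iI(T_i;T^{i-1})=\sum_iI(T_i;V_i).$$

The two sums agree because both equal $\sum_iH(T_i)-H(T^n)$. The law of $T^n$ is the conditional law of $Y_2^n$ given $X_2^n=c^n$. Hence

$$\mathsf E\,N(X_2^n)=N_2.\tag{9}$$

The Csiszár sum identity [15, Ch. 2] states that $\sum_iI(V_i;Y_i|Y^{i-1})=\sum_iI(Y^{i-1};T_i|V_i)$. It follows that

$$\begin{aligned}G_1-N(c^n)&=\sum_i\big[I(V_i,Y^{i-1};Y_i)-I(V_i,Y^{i-1};T_i)\big]\\
&=\sum_i\big[I(V_i;Y_i)-I(V_i;T_i)\big]+\sum_i\big[I(Y^{i-1};Y_i|V_i)-I(Y^{i-1};T_i|V_i)\big].\end{aligned}\tag{10}$$

We bound the two sums on the last line separately. We use two observations. First, $(V_i,X_{1i})$ is independent of $X_{2i}$. Second, $(V_i,Y^{i-1})$ is conditionally independent of $(Y_i,T_i)$ given $(X_{1i},X_{2i})$.

For the first sum, (3) with $U=V_i$ gives

$$I(V_i;Y_i)-I(V_i;T_i)\ge\Big(\frac1a-1\Big)I(V_i;T_i).\tag{11}$$

For the second sum, note that $X_{1i}$ and $X_{2i}$ remain independent given each value of $V_i$. Apply (2) under this conditioning with $U=Y^{i-1}$, and average over $V_i$:

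$$I(Y^{i-1};Y_i|V_i)-I(Y^{i-1};T_i|V_i)\ge-\frac a{1-a}\,I(Y^{i-1};Y_i|X_{1i},V_i).\tag{12}$$

The last term satisfies

$$\begin{aligned}I(Y^{i-1};Y_i|X_{1i},V_i)&\overset{(a)}\le H(Y_i|X_{1i})-H(Y_i|X_1^n,V_i,Y^{i-1})\\
&\overset{(b)}=H(Y_i|X_1^n)-H(Y_i|X_1^n,Y^{i-1})\\&=I(Y_i;Y^{i-1}|X_1^n).\end{aligned}\tag{13}$$

Step (a) holds because conditioning reduces entropy. Step (b) uses (6) and the Markov chain $T^n-X_1^n-Y^n$.

Substituting (11)–(13) into (10) yields

$$G_1\ge\frac{N(c^n)}a-\frac a{1-a}N_1.$$

Average over $c^n$ using (9), and subtract $N_1$ from both sides. This is (8). ∎

By symmetry, $G_2-N_2\ge N_1/b-N_2/(1-b)$. Therefore

$$\lambda(G_1-N_1)+(G_2-N_2)\ge\Big(\frac\lambda a-\frac1{1-b}\Big)N_2+\Big(\frac1b-\frac\lambda{1-a}\Big)N_1.$$

Both coefficients are nonnegative for $\lambda$ in the stated interval, which contains 1 because $a+b\le1$. By (7),

$$\lambda I(X_1^n;Y_1^n)+I(X_2^n;Y_2^n)\le\sum_{i=1}^n\big[\lambda I(X_{1i};Y_{1i})+I(X_{2i};Y_{2i})\big].\tag{14}$$

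Each pair $(X_{1i},X_{2i})$ has a product law, so the multi-letter description of $\mathcal C$ completes the proof. ∎

### C. Proofs of Proposition 1 and Corollary 1

We use two representations of divergence. The first is the variational formula [16]

$$D_a(P\|Q)=\min_R\Big[D(R\|Q)+\frac a{1-a}D(R\|P)\Big].\tag{15}$$

For the second, put $v=\pi-\pi'$ and $\pi_t=\pi'+tv$. If $\pi K\ll\pi'K$, Taylor's formula gives

$$D(\pi K\|\pi'K)=\int_0^1(1-t)J_K(t)\,dt,\qquad J_K(t)=\sum_y\frac{(vK)(y)^2}{(\pi_tK)(y)}.\tag{16}$$

*Proof of Proposition 1.* Fix the variables in Definition 1, and write $A=A^{p_2}$ and $B=B^c$. Let $\pi$ be the law of $X_1$. Let $\pi_u$ and $R_u$ be the laws of $X_1$ and $Y_1$ given $U=u$. By (5) and (15),

$$D(\pi_uB\|\pi B)\le D(R_u\|\pi A)+\frac a{1-a}D(R_u\|\pi_uA).\tag{17}$$

When averaged over $u$, the first two divergences become $I(U;T)$ and $I(U;Y_1)$. By convexity, the third is at most

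$$\sum_{x_1}\pi_u(x_1)\,D\big(p(y_1|x_1,u)\,\|\,A(y_1|x_1)\big).$$

The inputs are independent, so $A(y_1|x_1)=p(y_1|x_1)$, and this expression averages to $I(U;Y_1|X_1)$. This proves (2).

For (3) we pass through Fisher information, as in the $\chi^2$ description of less noisy channels [17]. Take any $\pi\ll\pi'$ and $t\in(0,1)$. Apply (5) to the pair $(\pi_{t+s},\pi_t)$ and let $s\to0$. The left side is $\frac12s^2J_B(t)+o(s^2)$, and the right side is $\frac a2s^2J_A(t)+o(s^2)$. Thus $J_B(t)\le aJ_A(t)$, and (16) gives

$$D(\pi B\|\pi'B)\le a\,D(\pi A\|\pi'A).$$

Apply this to the law of $X_1$ given $U=u$ and the unconditional law of $X_1$, and average over $u$. When $(U,X_1)$ is independent of $X_2$, the result is (3). ∎

*Proof of Corollary 1.* Since $\chi_1$ is finite, the rows of $B^c$ have a common support. Write $v=\frac12\|v\|_1(\mu-\mu')$ with pmfs $\mu,\mu'$. Joint convexity of $(s,t)\mapsto s^2/t$ gives $J_{B^c}(t)\le\frac14\chi_1\|v\|_1^2$. By (16), the left side of (5) is at most $\frac18\chi_1\|v\|_1^2$.

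Applying Pinsker's inequality to both terms in (15), followed by the triangle inequality, gives $D_a(P\|Q)\ge\frac a2\|P-Q\|_1^2$. So the right side of (5) is at least $\frac a2\sigma_1^2\|v\|_1^2$. Hence $\chi_1\le4a\sigma_1^2$ implies (5). ∎

## IV. Sharpness of the Condition

### A. Results

Let $V_j(\cdot|s)$, $j=1,2$, be strictly positive pmfs on finite alphabets, twice continuously differentiable in $s$ near $0$. Let $F_j>0$ be their Fisher informations at $s=0$. Consider the channel

$$W_j(y|x_1,x_2)=V_j\big(y\,\big|\,\varepsilon(h_{j1}x_1+h_{j2}x_2)\big),\qquad x_1,x_2\in\{-1,1\},\tag{18}$$

with $h_{11}h_{22}\ne0$. BPSK in Gaussian noise, with each output quantized into two or more intervals, has this form. Put

$$S_j=F_jh_{jj}^2,\qquad a_0=\frac{F_2h_{21}^2}{S_1},\qquad b_0=\frac{F_1h_{12}^2}{S_2}.$$

**Theorem 2.** *Each of the following holds for all sufficiently small $\varepsilon>0$.*

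1. *For fixed $a\in(a_0,1)$ and $b\in(b_0,1)$, the channel (18) is $(a,b)$-weak and satisfies (5) for both users. In particular, $C_{\rm sum}=R_{\rm TIN}$ if $a_0+b_0<1$.*
2. *If $a_0+b_0>1$, then $C_{\rm sum}\ge R_{\rm TIN}+\kappa\varepsilon^4$ for a constant $\kappa>0$.*
3. *If $a_0+b_0>1$ and $a_0,b_0<1$, then the interference is very weak and $R_{\rm TIN}=R_{\rm HK}<C_{\rm sum}$.*

**Corollary 2.** *For $a,b\in(0,1)$, the following are equivalent:*

- *$a+b\le1$;*
- *every $(a,b)$-weak channel has $C_{\rm sum}=R_{\rm TIN}$;*
- *every $(a,b)$-weak channel with binary inputs and outputs has $C_{\rm sum}=R_{\rm HK}$.*

*Proof.* The first statement implies the second by Theorem 1. The second implies the third because $R_{\rm TIN}\le R_{\rm HK}\le C_{\rm sum}$. If $a+b>1$, take $V_j(y|s)=(1+ys)/2$ for $y=\pm1$. Choose the gains so that $a_0<a$, $b_0<b$ and $a_0+b_0>1$. Parts 1 and 3 of Theorem 2 then contradict the third statement. ∎

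### B. Proof of Theorem 2

Suppose that $P$ and $Q$ lie within $O(\varepsilon)$ of a fixed strictly positive pmf $V$. Write $\|w\|_V^2=\sum_yw(y)^2/V(y)$. Taylor's formula gives

$$D(P\|Q)=\big(\tfrac12+O(\varepsilon)\big)\|P-Q\|_V^2,\qquad D_a(P\|Q)=\big(\tfrac a2+O(\varepsilon)\big)\|P-Q\|_V^2.\tag{19}$$

Let $\dot V_j$ be the derivative of $V_j(\cdot|s)$ at $s=0$. All error terms below are uniform in the input distributions.

*Part 1.* Let $\Delta$ be the difference between the means of $\pi$ and $\pi'$. Since the input is binary,

$$(\pi-\pi')A^{p_2}=\varepsilon\Delta\big(h_{11}\dot V_1+O(\varepsilon)\big),\qquad(\pi-\pi')B^c=\varepsilon\Delta\big(h_{21}\dot V_2+O(\varepsilon)\big).\tag{20}$$

By (19), the left and right sides of (5) are

$$\tfrac12\varepsilon^2\Delta^2\big(a_0S_1+O(\varepsilon)\big)\qquad\text{and}\qquad\tfrac12\varepsilon^2\Delta^2\big(aS_1+O(\varepsilon)\big).$$

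So (5) holds for small $\varepsilon$ when $a>a_0$. The same argument applies to user 2. If $a_0+b_0<1$, choose $a+b\le1$ and use Theorem 1.

*Part 2.* If the inputs have means $m_1$ and $m_2$, then (19) and (20) give

$$I(X_1;Y_1)+I(X_2;Y_2)=\tfrac12\varepsilon^2\big[S_1(1-m_1^2)+S_2(1-m_2^2)\big]+O(\varepsilon^3).$$

Hence any pair $(p_1,p_2)$ that attains $R_{\rm TIN}$ tends to the uniform pair as $\varepsilon\to0$. We keep these marginals and correlate two successive letters. Put

$$\theta=\tfrac12\min(S_1,S_2),\qquad r_1=\theta/S_1,\qquad r_2=-\theta/S_2.$$

The users independently draw their input pairs from

$$p_j(x)p_j(x')+\tfrac14r_jxx'.$$

Since $|r_j|\le\frac12$, this is a pmf for small $\varepsilon$. Its marginals are $p_j$ and its covariance is $r_j$.

Let $s$ and $s'$ be the two values of $h_{11}X_1+h_{12}X_2$. The joint pmf of $(Y_{11},Y_{12})$ minus the product of its marginals is

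$$\operatorname{Cov}\big(V_1(y|\varepsilon s),V_1(y'|\varepsilon s')\big)=\varepsilon^2\dot V_1(y)\dot V_1(y')\operatorname{Cov}(s,s')+O(\varepsilon^3).$$

Here $F_1\operatorname{Cov}(s,s')=S_1r_1+b_0S_2r_2=\theta(1-b_0)$. Conditioned on both letters of user 1, the same quantity equals $b_0S_2r_2=-\theta b_0$. So (19), applied on the product alphabet, gives

$$G_1=\tfrac12\varepsilon^4\theta^2(1-b_0)^2+O(\varepsilon^5),\qquad N_1=\tfrac12\varepsilon^4\theta^2b_0^2+O(\varepsilon^5).$$

The same formulas hold for $G_2$ and $N_2$ with $a_0$ in place of $b_0$. By (7), the two-letter mutual informations sum to

$$2R_{\rm TIN}+\varepsilon^4\theta^2(a_0+b_0-1)+O(\varepsilon^5).$$

Half of this is an achievable sum rate, which proves Part 2.

*Part 3.* Part 1 gives (4). It remains to show that (4) implies $R_{\rm HK}=R_{\rm TIN}$. This is due to [10], and we include the argument. For each value of $Q$,

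$$I(X_1,U_2;Y_1|U_1)=I(X_1;Y_1)-I(U_1;Y_1)+I(U_2;Y_1|X_1).$$

Add the symmetric identity and use (4). The right side of (1) is then at most $R_{\rm TIN}$. Part 2 gives the strict inequality. ∎

### C. Example: A Binary Channel

Let all inputs and outputs be $\pm1$, with

$$\mathsf E[Y_1|x_1,x_2]=\alpha x_1+\beta x_2,\qquad\mathsf E[Y_2|x_1,x_2]=\alpha x_2+\beta x_1,$$

where $\alpha,\beta>0$ and $\alpha+\beta<1$. Each receiver copies its own sender's symbol with probability $\alpha$, copies the other symbol with probability $\beta$, and otherwise tosses a fair coin.

Here $\sigma_j=\alpha$ and $\chi_j=4\beta^2/(1-(\alpha+\beta)^2)$. By Corollary 1, both users have order

$$a=\frac{\beta^2}{\alpha^2\big(1-(\alpha+\beta)^2\big)}$$

whenever this number is below 1. TIN achieves the sum capacity if $a\le\frac12$. For $\alpha=0.1$, this covers every $\beta\le0.069$.

Now take $\alpha=0.1$ and $\beta=0.09$. Then $a<0.85$, so the interference is very weak. We show that

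$$R_{\rm HK}=R_{\rm TIN}<0.010031<0.010047<C_{\rm sum}.\tag{21}$$

A $\pm1$ variable with mean $t$ has entropy $\log2-d(t)$, where

$$d(t)=\sum_{k\ge1}\frac{t^{2k}}{2k(2k-1)}=\frac{t^2}2+\frac{t^4}{12}+r(t),\qquad r''(t)=\frac{t^4}{1-t^2}.$$

*Upper bound on $R_{\rm TIN}$.* Put $u=\beta m_2$. In terms of the second divided difference of $d$,

$$I(X_1;Y_1)=\mathsf E\,d(\alpha X_1+u)-d(\alpha m_1+u)=\alpha^2(1-m_1^2)\,d[u+\alpha,\ u-\alpha,\ u+\alpha m_1].$$

At these three points, the divided difference of $t^4$ is $6u^2+4\alpha um_1+\alpha^2(1+m_1^2)$. That of $r$ is at most $\frac12r''(0.19)<0.0007$. With $k_0=\frac12+\frac{\alpha^2}{12}+0.0007$, we get

$$I(X_1;Y_1)\le\alpha^2(1-m_1^2)\big(k_0+0.006(m_1^2+m_2^2)\big).$$

Adding the symmetric bound gives $R_{\rm TIN}\le2\alpha^2k_0<0.010031$.

*Lower bound on $C_{\rm sum}$.* Let user 1 send $(X,X)$ and user 2 send $(Z,-Z)$, where $X$ and $Z$ are independent uniform signs. With $\gamma=\alpha^2-\beta^2$, receiver 1 sees the channel

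$$p(y,y'|x)=\tfrac14\big[1+\alpha x(y+y')+\gamma yy'\big].$$

Its mutual information is $\frac{1+\gamma}2\,d\big(\frac{2\alpha}{1+\gamma}\big)$. Receiver 2 sees the same channel after changing the sign of its second output. Hence

$$C_{\rm sum}\ge\frac{1+\gamma}2\,d\Big(\frac{2\alpha}{1+\gamma}\Big)\ge\frac{\alpha^2}{1+\gamma}+\frac{2\alpha^4}{3(1+\gamma)^3}>0.010047.$$

This proves (21).

## V. Extension to State-Dependent Channels

The proof of (14) uses Definition 1 one letter at a time. It therefore remains valid when the channel changes with $i$, provided that every letter is $(a,b)$-weak.

As in [1], let the channel depend on an i.i.d. state $S$ that encoder 1 knows noncausally. We allow noise and interference at both receivers, and we assume that both decoders observe the state.

**Theorem 3.** *Suppose that $a+b\le1$ and that the channel is $(a,b)$-weak in every state. Then*

$$C_{\rm sum}=\max_{p(x_1|s)p(x_2)}\big[I(X_1;Y_1|S)+I(X_2;Y_2|S)\big].$$

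*Proof.* For achievability, let the input letter of user 1 be a map from states to $\mathcal X_1$, and let the outputs be $(Y_j,S)$. TIN on this ordinary DM-IC achieves the stated expression.

For the converse, the inputs are independent given $S^n$. Fano's inequality and (14), applied for each value of $S^n$, give

$$n(R_1+R_2)\le\sum_{i=1}^n\big[I(X_{1i};Y_{1i}|S^n)+I(X_{2i};Y_{2i}|S^n)\big]+o(n).$$

Fix the states at all times other than $i$. The remaining variables then have a law of the form $p(s_i)p(x_{1i}|s_i)p(x_{2i})$. So each summand is at most the stated maximum. ∎

## VI. Discussion

The very weak condition (4) is exactly what the argument through (1) needs to remove the benefit of common messages. It does not stop two users from correlating their symbols in opposite ways, so that the correlations cancel at the outputs and survive in the interference. Lemma 1 bounds the gain from any such memory, at any block length. The two-letter inputs of Section IV show that this bound has the right constant.

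These results do not give the capacity region of the general DM-IC. The condition $a+b\le1$ is necessary and sufficient as a statement about all $(a,b)$-weak channels, but an individual channel may violate it and still have $C_{\rm sum}=R_{\rm TIN}$. For the family (18), we have not settled the boundary $a_0+b_0=1$, and above it we have only a lower bound on the sum capacity. We have also not determined whether a suitable evaluation of the general outer bounds in [13] would yield Theorem 1. Finally, Theorem 3 assumes informed decoders. Without that assumption the encoder would need multicoding as in [1], and the two-sided problem remains open.
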